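\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newenvironment{proof}{\noindent {\sc Proof}.}
                {\phantom{a} \hfill \framebox[2.2mm]{ } \bigskip}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}

\title{A complete solution to the uniform \\ cycle decomposition problem \\ for complete equipartite multigraphs \\ via lifting and detachment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle \baselineskip 17pt

\begin{abstract}
We prove that the complete equipartite multigraph $\lambda K_{n\times m}$ decomposes into cycles of length $k\ge 3$ if and only if $k\le nm$, its degree is even, $k$ divides its number of edges, and $k$ is even when $n=2$. This extends the theorem of Alspach, Gavlas, and \v{S}ajna to all complete equipartite multigraphs, with no exceptions, and is new already for $\lambda=1$. The main tool is a {\em lifting} theorem: if a graph is the edge-disjoint union of at most $m$ cycles through a common vertex, then its $m$-fold blow-up decomposes into $m^2$ cycles of equal length. We also obtain decompositions into cycles of variable lengths that need not be multiples of $m$, which answers a question of Bahmanian and \v{S}ajna.
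\end{abstract}

\newpage

\tableofcontents

\section{Introduction}

We work with finite loopless graphs, in which parallel edges are allowed. The complete equipartite multigraph $\lambda K_{n\times m}$ has $n\ge 2$ parts of size $m$, and $\lambda$ edges between any two vertices in different parts. For $m=1$ it is the complete multigraph $\lambda K_n$.

We write $\cG=\cG_1\oplus\ldots\oplus\cG_t$, and speak of a {\em decomposition} of $\cG$, if every edge of $\cG$ lies in exactly one of the subgraphs $\cG_i$. If each $\cG_i$ is a cycle of length $k$, we have a {\em $k$-cycle decomposition}. The {\em uniform cycle decomposition problem} asks for which $k\ge 3$ such a decomposition exists. For $\lambda K_{n\times m}$, the following conditions are clearly necessary:
\begin{description}
\item[(N1)] $k\le nm$, and $k$ is even if $n=2$;
\item[(N2)] $\lambda m(n-1)$ is even; and
\item[(N3)] $k$ divides $\lambda m^2\binom n2$.
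\end{description}

Alspach and Gavlas \cite{AG} and \v{S}ajna \cite{Saj} proved that these conditions are sufficient when $\lambda=1$ and $m\le 2$. For $\lambda K_n$, even the problem with cycles of variable lengths has since been solved \cite{BHP,BHMS}. For larger parts, progress has come one family at a time. When $\lambda=1$, sufficiency is known for at most five parts \cite{Sot,Cav,BCS4,BCS35}; for $k\in\{4,6,8\}$ \cite{CB}; for $k$ a prime \cite{Han,BHM,MP}, twice or three times a prime \cite{Smi2p,Smi3p}, or the square of a prime \cite{SmiSq,SCSq}; and for cycles that are suitably short \cite{SCodd,SCeven,Hor}. For arbitrary $\lambda$, prime lengths were settled in \cite{SmiP}, and resolvable decompositions, which require $k\mid nm$, in \cite{LL}. Burgess, Merola, and Traetta \cite{BMT}, who treat cyclic decompositions with $2k\mid m(n-1)$, review the literature and record the general problem as open.

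Bahmanian and \v{S}ajna \cite{BS1,BS2} used detachment to turn cycle decompositions of $\lambda mK_n$ into cycle decompositions of $\lambda K_{n\times m}$. Their construction multiplies every cycle length by $m$, and at the end of \cite{BS2} they ask for a version of the technique that is free of this restriction.

In the present paper we give such a version, and use it to prove that {\em Conditions (N1)--(N3) are sufficient for all $\lambda$, $n$, $m$, and $k$} (Theorem~\ref{thm:main}).

The general plan is familiar from the work of Cavenagh and Billington \cite{CB} and Smith \cite{Smi2p}: decompose a smaller graph into closed trails with $k$ edges, and open each trail into $k$-cycles by blowing up its vertices. The usual way to carry out the second step colours the vertices of the trail properly, and needs a set of mutually orthogonal Latin squares of order $m$ that grows with the number of colours. For long cycles, there may not be enough of these. Our technique, {\em lifting}, has no such requirement. It applies whenever the trail is a union of at most $m$ cycles through one vertex, and \cite{BHMS} provides trails of this kind of every length.

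The sections are arranged as follows. Section~\ref{sec:term} contains the terminology and Section~\ref{sec:det} the form of detachment that we need. The lifting theorem is proved in Section~\ref{sec:lift}, and applied to cycles of variable lengths in Section~\ref{sec:var}. When $\lambda K_n$ has odd degree, it has no decomposition into closed trails, and we start from $\lambda K_{n\times 2}$ instead; this graph is decomposed by layering in Section~\ref{sec:layer}. The main theorem follows in Section~\ref{sec:main}, and we close with some problems that remain open.

\section{Terminology}\label{sec:term}

A pair of parallel edges is regarded as a cycle of length 2. A graph is {\em even} if all of its degrees are even, and $\mu\cG$ is the graph $\cG$ with each edge repeated $\mu$ times.

The {\em blow-up} $\cG[m]$ has $m$ {\em copies} $v_x$, $x\in\ZZ_m$, of each vertex $v$ of $\cG$. For each edge $e$ of $\cG$, with ends $u$ and $v$, it has a {\em bundle} of $m^2$ edges $u_xv_y$. Parallel edges of $\cG$ have disjoint bundles. Blowing up respects decompositions, and we have $\cG[a][b]=\cG[ab]$ and $(\lambda K_{n\times a})[b]=\lambda K_{n\times ab}$. A {\em lift} of $\cG$ is a subgraph of $\cG[m]$ with exactly one edge from each bundle. We call $\cG$ {\em $m$-liftable} if $\cG[m]$ decomposes into cycles that are lifts of $\cG$. There are then $m^2$ of these cycles, each of length $|E(\cG)|$.

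A {\em $w$-bouquet} is a graph $C_1\oplus\ldots\oplus C_w$, where the $C_i$ are cycles with a common vertex, called a {\em centre}. The cycles may share any number of other vertices.

\begin{lemma}\label{lem:common}
In a graph of order $v$, any $w=\lceil c/v\rceil$ edge-disjoint cycles of total length $c$ form a $w$-bouquet.
\end{lemma}

\begin{proof}
At most $wv-c<v$ vertices are missed by one or more of the cycles.
\end{proof}

Our bouquets will come from the following theorem of Bryant, Horsley, and Pettersson (for $\lambda=1$) and Bryant, Horsley, Maenhaut, and Smith.

\begin{theo}\label{thm:BHMS}{\rm \cite{BHP,BHMS}}
Let $\ell_1,\ldots,\ell_q$ be integers with $2\le \ell_i\le n$ and $\sum_i\ell_i=n\lfloor \lambda(n-1)/2\rfloor$. Then $\lambda K_n$ decomposes into cycles of lengths $\ell_1,\ldots,\ell_q$, together with a 1-factor if $\lambda(n-1)$ is odd, if and only if
\begin{enumerate}[(a)]
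\item $\lambda$ is odd and $\sum_{\ell_i=2}\ell_i\le(\lambda-1)\binom n2$; or
\item $\lambda$ is even and $\max_i\ell_i+q-2\le\frac\lambda2\binom n2$.
\end{enumerate}
\end{theo}

\section{Detachment}\label{sec:det}

For $X\subseteq V(\cG)$, let $\cG[m;X]$ be obtained from $\cG[m]$ by merging the copies of each $v\in X$ into one vertex, again called $v$. All edges are kept, and remain in their bundles.

The next theorem is a form of the detachment argument of Hilton \cite{Hil}, Hilton and Rodger \cite{HR}, and Nash-Williams \cite{NW}. We include a proof because we need to start from a partly detached graph and to keep track of bundles.

\begin{theo}\label{thm:detach}
Let $\cG[m;X]=H_1\oplus\ldots\oplus H_t$. Assume that each $H_i$ is connected, that its vertices in $X$ have degree $2m$ in $H_i$, and that its other vertices have degree $2$ in $H_i$. Then $\cG[m]$ decomposes into cycles $C_1,\ldots,C_t$ such that $C_i$ and $H_i$ have the same number of edges in each bundle.
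\end{theo}

\begin{proof}
We use induction on $|X|$, the case $X=\emptyset$ being trivial. Take $v\in X$. The bundle of an edge $uv$ can be divided into $m$ sets of $m$ parallel edges, which we call {\em fans}: there is one for each copy of $u$ if $u\notin X$, and the division is arbitrary if $u\in X$. If we split $v$ into $m$ vertices, each receiving one edge from every fan, then we obtain $\cG[m;X\setminus\{v\}]$. It suffices to do this so that every $H_i$ containing $v$ stays connected and has degree 2 at each of the $m$ vertices.

We split off one vertex at a time. Suppose that $g\ge2$ edges of each fan are still at $v$, and that each $H_i$ containing $v$ is connected and even, with degree $2g$ at $v$. Initially this holds with $g=m$. An Euler tour of such an $H_i$ is cut by its visits to $v$ into $g$ closed trails, called {\em petals}, each with two edges at $v$.

Form a network with the following arcs:
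\begin{itemize}
\item an arc of capacity 1 from the source to each fan;
\item for each edge at $v$, an arc of capacity 1 from its fan to its petal;
\item an arc of capacity 1 from each petal to the graph $H_i$ containing it; and
\item an arc of capacity 2 from each $H_i$ containing $v$ to the sink.
\end{itemize}
Sending $1/g$ along each arc of the second kind gives a flow, feasible since $2/g\le1$, that saturates all arcs at the source and the sink. Hence some integral flow does the same. It selects one edge from every fan, and two edges, in different petals, from every $H_i$ containing $v$. Move the selected edges from $v$ to a new vertex. Every petal is still attached to $v$, so every $H_i$ remains connected, and our suppositions now hold for $g-1$. When $g=1$, we are done.
\end{proof}

For $\cG=\lambda K_n$, the following is the even-degree case of the main theorem of \cite{BS1}.

\begin{cor}\label{cor:multiple}
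If $m\cG$ decomposes into cycles of lengths $c_1,\ldots,c_t$, then $\cG[m]$ decomposes into cycles of lengths $mc_1,\ldots,mc_t$. In particular, if $C$ is an $n$-cycle, then $C[2]$ decomposes into two $2n$-cycles.
\end{cor}

\begin{proof}
Let $X=V(\cG)$, so that $\cG[m;X]=m^2\cG$. Apply Theorem~\ref{thm:detach} to the given cycles, with each edge repeated $m$ times.
\end{proof}

\section{Lifting}\label{sec:lift}

Detachment produces cycles that contain all copies of a vertex of $X$ or none of them. To lift a bouquet, we shall therefore first split the centre and all vertices of degree less than $2m$ by an explicit rule, and leave only the remaining vertices to Theorem~\ref{thm:detach}. We begin with prime $m$.

\begin{lemma}\label{lem:prime}
If $p$ is a prime and $w\le p$, then every $w$-bouquet is $p$-liftable.
\end{lemma}

\begin{proof}
Let $T=C_1\oplus\ldots\oplus C_w$ be a bouquet with centre $z$, and fix a direction on each $C_i$. Let $X$ be the set of vertices other than $z$ that lie in $p$ of the cycles. Call a vertex {\em ordinary} if it is not in $X\cup\{z\}$.

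For each $i$ and each ordinary vertex $u$ of $C_i$, we choose a {\em slope} $a_i(u)\in\ZZ_p$ so that
\begin{description}
\item[(S1)] $a_i(u)\ne a_j(u)$ if $i\ne j$; and
\item[(S2)] $a_i(u)\ne a_i(u')$ if $u$ and $u'$ are adjacent in $C_i$.
\end{description}
This can be done greedily, walking along the paths $C_i-z$ one after another. Indeed, an ordinary vertex lies in at most $p-1$ cycles, so (S1) excludes at most $p-2$ values, and the preceding vertex excludes at most one more.

For $(x,y)\in\ZZ_p^2$ and an ordinary vertex $u$ of $C_i$, define
$$f_{i,u}(x,y)=\begin{cases} x+a_i(u)\,y & \mbox{if } y\ne0,\\ x+i & \mbox{if } y=0.\end{cases}$$
We now describe a closed trail $H(x,y)$ in $T[p;X]$. It follows $C_1,\ldots,C_w$ in turn, using one edge from each bundle. The section following $C_i$ starts at $z_{y+i}$, and ends at $z_{y+i+1}$ if $i<w$, and at $z_{y+1}$ if $i=w$. In place of an ordinary vertex $u$, this section visits the copy of $u$ with subscript $f_{i,u}(x,y)$.

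The $w$ copies of $z$ in $H(x,y)$ are distinct since $w\le p$. The copies of an ordinary vertex visited by different sections are also distinct, by (S1) if $y\neq0$, and since $w\le p$ if $y=0$. Thus $H(x,y)$ is connected, with degree $2p$ at the vertices of $X$ and degree 2 at its other vertices.

We claim that the $p^2$ trails can be chosen to cover each bundle exactly once. Let $e$ be an edge of $C_i$.
\begin{itemize}
\item If both ends $u,u'$ of $e$ are ordinary, then
$$f_{i,u}(x,y)-f_{i,u'}(x,y)=\big(a_i(u)-a_i(u')\big)y$$
for all $y$, including $y=0$. By (S2), the two subscripts determine $y$, and hence $x$. So different trails use different edges of the bundle.
\item If $e$ joins $z$ to an ordinary vertex, then the subscript at $z$ determines $y$, and the other subscript then determines $x$. The same conclusion follows.
\item If exactly one end of $e$ is in $X$, then the subscript at the other end takes each value for exactly $p$ pairs $(x,y)$. We share the $p$ corresponding parallel edges among these $p$ trails.
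\item If both ends of $e$ are in $X$, then the bundle consists of $p^2$ parallel edges, and we give one to each trail.
\end{itemize}
Hence the trails $H(x,y)$ decompose $T[p;X]$, and Theorem~\ref{thm:detach} completes the proof.
\end{proof}

Lifts of bouquets can be arranged to be bouquets again, and this allows us to remove the assumption of primality.

\begin{theo}\label{thm:lift}
If $w\le m$, then every $w$-bouquet is $m$-liftable.
\end{theo}

\begin{proof}
We use induction on $m$. The case $m=1$ is trivial, so by Lemma~\ref{lem:prime} we may assume that $m=ab$ with $a,b>1$. Let $T$ be a $w$-bouquet with centre $z$, and let $g=\lceil w/a\rceil\le b$. Group the cycles of $T$ into bouquets $T_1,\ldots,T_g$, where $T_g$ has at most $a$ cycles and the others have exactly $a$. By induction, $T_i[a]$ decomposes into cycles $D_{i,1},\ldots,D_{i,a^2}$ that are lifts of $T_i$.

For $i<g$, the vertex $z$ has degree $2a$ in $T_i$, so each $D_{i,j}$ contains all $a$ copies of $z$. Each $D_{g,j}$ contains at least one copy of $z$. Therefore $B_j=D_{1,j}\oplus\ldots\oplus D_{g,j}$ is a $g$-bouquet, and it is $b$-liftable by induction. The graphs $B_j$ are lifts of $T$, and $T[m]=B_1[b]\oplus\ldots\oplus B_{a^2}[b]$. Since a lift of $B_j$ is a lift of $T$, the result follows.
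\end{proof}

For the case of two parts, we shall also need the simplest instance of the Latin square construction mentioned in the introduction.

\begin{lemma}\label{lem:bip}
A connected even bipartite graph with at least one edge and maximum degree at most $2m$ is $m$-liftable.
\end{lemma}

\begin{proof}
Fix an Euler tour. For $(x,y)\in\ZZ_m^2$, replace its $i$-th visit to a vertex $v$ by $v_{x+i}$ or $v_{y+i}$, according to the side of the bipartition that contains $v$. This gives $m^2$ cycles, which cover each bundle exactly once.
\end{proof}

\section{Cycles of variable lengths}\label{sec:var}

We next show that a complete multigraph of even degree decomposes into bouquets of any prescribed sizes, each with as few cycles as its size permits.

\begin{lemma}\label{lem:bouquets}
Let $n\ge3$, let $\lambda(n-1)$ be even, and let $c_1,\ldots,c_t\ge3$ be integers with sum $\lambda\binom n2$. Then $\lambda K_n=T_1\oplus\ldots\oplus T_t$, where $T_i$ is a $\lceil c_i/n\rceil$-bouquet with $c_i$ edges.
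\end{lemma}

\begin{proof}
Write each $c=c_i$ as a sum of $w=\lceil c/n\rceil$ integers that differ by at most 1. These are at most $n$, and if $w\ge2$, then their average satisfies
\begin{equation}\label{eq:avg}
\frac cw\ge\frac{(w-1)n+1}{w}\ge\frac{n+1}2.
\end{equation}
Let $\ell_1,\ldots,\ell_q$ be all the summands so obtained. They are at least 2, and at least 3 if $n\ge5$. By Lemma~\ref{lem:common}, it suffices to verify that Theorem~\ref{thm:BHMS} applies to them.

Suppose $\lambda$ is odd, so $n$ is odd. Condition (a) is trivial for $n\ge5$. For $n=3$ it holds because the total $3\lambda$ is odd, so that some $\ell_j$ equals 3.

Suppose $\lambda$ is even. Then $\sigma=\sum_j(\ell_j-2)$ is even, and Condition (b) says that $\sigma\ge2(\max_j\ell_j-2)$. For $n=3$, this follows from the parity of $\sigma$. For $n=4$, the average summand is at least $5/2$, so $\sigma\ge 6\lambda/5>2$, and hence $\sigma\ge4$. For $n\ge5$, we have $\sigma\ge n(n-1)/3\ge2(n-2)$.
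\end{proof}

Combining lifting with detachment, we obtain the following. The case $b=1$ is known from \cite{BS1,BHMS}.

\begin{theo}\label{thm:var}
Let $n\ge3$ and $m=ab$, and let $\lambda a(n-1)$ be even. Let $c_1,\ldots,c_t$ be integers with $3\le c_i\le nb$ and $\sum_i c_i=\lambda a\binom n2$. Then $\lambda K_{n\times m}$ has a decomposition consisting of $b^2$ cycles of length $ac_i$ for each $i=1,\ldots,t$.
\end{theo}

\begin{proof}
Apply Lemma~\ref{lem:bouquets} to $\lambda aK_n$. Each bouquet has at most $b$ cycles, so by Theorem~\ref{thm:lift}, the graph $\lambda aK_{n\times b}$ decomposes into $b^2$ cycles of length $c_i$ for each $i$. Now use Corollary~\ref{cor:multiple} to blow up $\lambda K_{n\times b}$ by $a$.
\end{proof}

The case $a=1$ places no arithmetic restriction on the individual lengths.

\begin{cor}\label{cor:var}
Let $n\ge3$, let $\lambda(n-1)$ be even, and let $M$ be a multiset of integers, all at least 3, in which every multiplicity is divisible by $m^2$. Then $\lambda K_{n\times m}$ decomposes into cycles with multiset of lengths $M$ if and only if the elements of $M$ are at most $nm$ and have sum $\lambda m^2\binom n2$.
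\end{cor}

\section{Layering with parts of size two}\label{sec:layer}

In this section we find a substitute for Lemma~\ref{lem:bouquets} when $\lambda(n-1)$ is odd. As in the layering technique of \cite{BS2}, we shall at times divide a multigraph into layers of smaller multiplicity, which are decomposed and relabelled independently. We first give two constructions for blowing up graphs with vertices of odd degree.

\begin{lemma}\label{lem:matchings}
Let $T=C\oplus M_0\oplus M_1$, where $C$ is a cycle of length at least 3, and $M_0$ and $M_1$ are matchings of equal size. Assume that every edge of $M_0\oplus M_1$ has an end in $C$, and that some vertex $z$ of $C$ is covered by both matchings or by neither. Then $T[2]$ decomposes into four cycles of length $|E(T)|$.
\end{lemma}

\begin{proof}
Direct $C$ cyclically. Direct the edges of the matchings so that all tails lie in $C$ and $z$ is never a head. For $v\in V(C)$ and $y\in\ZZ_2$, let $\tau_v(y)=1$ if $v$ is the tail of an edge of $M_y$, and $\tau_v(y)=0$ otherwise. Note that $\tau_z$ is constant.

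Going around $C$ from $z$, we define functions $f_v$ and $g_v=f_v+\tau_v(y)$ of $(x,y)\in\ZZ_2^2$. Let $f_z=y$, let $f_v=x$ for the successor $v$ of $z$, and let $f_v=g_u+y$ for every other vertex $v$, where $u$ is its predecessor. For $v\ne z$, each of $f_v$ and $g_v$ is the sum of $x$ and a function of $y$. It follows that for every directed edge $uv$ of $C$, the pair $(g_u,f_v)$ determines $(x,y)$.

For each $(x,y)$, take the edges $u_{g_u}v_{f_v}$, where $uv$ runs through the directed edges of $C$. These fail to join up precisely at the tails of $M_y$. For each edge of $M_y$, with tail $v$ and head $u$, close the gap at $v$ with the path $v_0u_hv_1$, where $h=f_u+1$ if $u\in V(C)$, and $h=x$ otherwise. Since $M_y$ is a matching, $u_h$ is used nowhere else. We obtain a cycle of length $|E(C)|+2|M_y|=|E(T)|$.

The four cycles cover the bundles of $C$ exactly once. They also cover the bundles of $M_y$ exactly once, since for fixed $y$ the two values of $x$ give different values of $h$.
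\end{proof}

\begin{lemma}\label{lem:path}
Let $P$ be a path with $n\ge4$ vertices. There is an $n$-cycle $H$ on $V(P)$ such that $(P\oplus H)[2]$ decomposes into four cycles of length $2n-1$.
\end{lemma}

\begin{proof}
Let $P$ consist of an edge $da$, a path $Q$ from $a$ to $b$, and an edge $bc$. Let $H$ consist of a parallel copy of $Q$ and the path $bdca$. The bundles of the five edges $ac,ad,bc,bd,cd$ decompose into the following pairs of disjoint paths:
$$\begin{array}{llll}
F_1: & a_0c_0a_1,\quad b_0c_1d_0b_1; \qquad & F_3: & a_0d_0b_0,\quad a_1d_1c_1b_1;\\
F_2: & a_0c_1a_1,\quad b_1c_0d_1b_0; & F_4: & a_0d_1b_1,\quad a_1d_0c_0b_0.
\end{array}$$
For each edge $uv$ of $Q$, the two bundles between $u$ and $v$ consist of two {\em straight} matchings $\{u_0v_0,u_1v_1\}$ and two {\em crossed} matchings $\{u_0v_1,u_1v_0\}$. Add one of these to each $F_i$, giving the crossed ones to $F_1$ and $F_3$ on the first edge of $Q$, and to $F_1$ and $F_2$ on all other edges.

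Each $F_i$ thereby receives two disjoint paths from $\{a_0,a_1\}$ to $\{b_0,b_1\}$. Any such paths complete $F_1$ or $F_2$ to a single cycle. The new path starting at $a_0$ ends at $b_1$ for $F_3$ and at $b_0$ for $F_4$, so these become single cycles too. Each cycle has length $5+2(n-3)$.
\end{proof}

Lemma~\ref{lem:matchings} deals with most odd cycle lengths in $\lambda K_{n\times2}$.

\begin{lemma}\label{lem:short}
Let $\lambda\ge3$ be odd, let $n$ be even, and let $k$ be an odd divisor of $\lambda\binom n2$ with $7\le k\le2n-3$. Then $\lambda K_{n\times2}$ admits a $k$-cycle decomposition.
\end{lemma}

\begin{proof}
Note that $n\ge6$. Let
$$t=\frac{\lambda}{k}\binom n2,\qquad \ell=\min\{k-2,n-1\},\qquad j=\frac{k-\ell}2,\qquad \sigma=2jt-\frac n2.$$
Since $k<2n$, we have $2t>3(n-1)/2$, and so $\sigma\ge n-1$. Write $\sigma=(b-1)n+r$ with $1\le r\le n$. Then $\sigma$ is a sum of $b$ integers between 3 and $n$, namely $r,n,\ldots,n$ if $r\ge3$, and $r+2,n-2,n,\ldots,n$ otherwise. By Theorem~\ref{thm:BHMS},
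$$\lambda K_n=C_1\oplus\ldots\oplus C_t\oplus L,$$
where each $C_i$ is an $\ell$-cycle, and $L$ consists of a 1-factor and $b$ cycles. Of these $b$ cycles, at most two are not Hamilton cycles, and at most one has odd length. Moreover, $L$ has $2jt$ edges. It suffices to distribute these edges so that each $C_i$ receives two matchings of size $j$ that satisfy the assumptions of Lemma~\ref{lem:matchings}.

{\sc Case 1:} $k<n$. Here $\ell=k-2\ge5$ and $j=1$. Any two edges leave a vertex of $C_i$ uncovered, so we only need to assign each edge of $L$ to a cycle $C_i$ that it meets, with two edges to each cycle. By Hall's Theorem, this is possible provided that $e\le2c$ for every set $S$ of vertices, where $e$ is the number of edges of $L$ inside $S$, and $c$ is the number of cycles $C_i$ meeting $S$.

Suppose that $e>2c$ for some $S$. Let $x=|S|$, $y=n-x$, and $D=\sum_{v\in S}\deg_L(v)\ge2e$. Counting the edges of $\lambda K_n$ that meet $S$ gives
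$$\frac{\lambda x(n-1+y)}2\le D-e+(k-2)c<D+\frac{k-4}2\,e\le\frac k4D.$$
Since $4t/n=2\lambda(n-1)/k$, it follows that $D-4tx/n>2\lambda xy/k$. On the other hand, the degrees in $L$ have sum $4t$ and differ by at most 4, so
$$D-\frac{4tx}n=\frac1n\sum_{u\in S,\,v\notin S}\big(\deg_L(u)-\deg_L(v)\big)\le\frac{4xy}n\le\frac{2\lambda xy}k,$$
a contradiction.

{\sc Case 2:} $k>n$. Here $\ell=n-1$, so every edge meets every $C_i$. Since $2j\le n-2$ and $2t\ge n/2$, we have $\sigma\le n(t-1)$, that is, $b\le t-1$. Hence $L$ decomposes into at most $2b+2\le2t$ matchings. Add empty matchings to bring their number to $2t$. If the sizes of two of them differ by at least 2, then an exchange along an alternating path reduces the difference. Thus $L$ decomposes into $2t$ matchings of size $j$.

Arrange these matchings in pairs, and call a pair {\em bad} if its union is a 1-factor. Choose the matchings and the pairing with as few bad pairs as possible. Suppose $\{M_0,M_1\}$ is bad, so $4j=n$ and $j\ge2$. Let $\{M_0',M_1'\}$ be another pair. As $M_1'$ covers at least four vertices, $M_0\oplus M_1$ has distinct edges $e_0$ and $e_1$ such that $e_i$ meets an edge of $M_i'$. Divide this 1-factor anew into matchings $M_0\ni e_0$ and $M_1\ni e_1$ of size $j$. Then neither $\{M_0,M_0'\}$ nor $\{M_1,M_1'\}$ is bad, contradicting our choice.

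So no pair is bad. For each pair, the number of vertices covered by exactly one of its matchings is even and less than $n$, and hence at most $n-2$. Every $(n-1)$-cycle therefore has a vertex covered by both matchings or by neither, and we may assign the $t$ pairs to the $t$ cycles arbitrarily.
\end{proof}

We can now prove the main result of this section.

\begin{theo}\label{thm:two}
Let $\lambda$ be odd, let $n\ge4$ be even, and let $k\ge7$ be an odd divisor of $\lambda\binom n2$. Then $\lambda K_{n\times2}$ decomposes into $\lceil \frac{k}{2n}\rceil$-bouquets with $k$ edges each.
\end{theo}

\begin{proof}
Let $t=\lambda\binom n2/k$, $w=\lceil \frac k{2n}\rceil$, and $s=2nw-k$. Thus $s$ is odd and $1\le s\le2n-1$. By Lemma~\ref{lem:common}, it suffices to decompose $\lambda K_{n\times2}$ into cycles that can be arranged in groups of $w$, each group having total length $k$.

The graph $K_{n\times2}$ is $K_{2n}$ with a 1-factor removed. By Theorem~\ref{thm:BHMS}, it decomposes into cycles of any lengths between 3 and $2n$ with sum $4\binom n2$. This settles the case $\lambda=1$, since by (\ref{eq:avg}), with $2n$ in place of $n$, we can write $k$ as a sum of $w$ such lengths. Hence assume $\lambda\ge3$. If $w=1$ and $s\ge3$, then Lemma~\ref{lem:short} applies. Two cases remain.

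{\sc Case 1:} $s=1$. Then $k=2nw-1$ is coprime to $n$, so $u=\lambda(n-1)/k$ is an odd integer. We have
$$(\lambda-u)(n-1)=un(2w-1),$$
so $\lambda-u$ is a positive multiple of $n$. Divide $\lambda K_n$ into the following layers:
\begin{itemize}
\item one copy of $K_n$, decomposed into $n/2$ Hamilton paths (delete a vertex from a Hamilton cycle decomposition of $K_{n+1}$);
\item $(u-1)/2$ copies of $2K_n$, each decomposed into $n$ cycles of length $n-1$; and
\item $(\lambda-u)/2$ copies of $2K_n$, each decomposed into $n-1$ Hamilton cycles.
\end{itemize}
The required cycle decompositions exist by Lemma~\ref{lem:bouquets}. There are at least $n/2$ layers of the third kind. Assign a different one to each of the paths $P$, and relabel its vertices so that one of its cycles is the cycle $H$ of Lemma~\ref{lem:path}. Pair $P$ with $H$.

The layers of the third kind contain $un/2+un(w-1)$ Hamilton cycles in all. We can therefore pair each of the $(u-1)n/2$ cycles of length $n-1$ with a further Hamilton cycle, forming a 2-bouquet, and $un(w-1)$ Hamilton cycles are left over. Now blow up by 2. By Lemma~\ref{lem:path} and Theorem~\ref{thm:lift}, the $un/2$ pairs yield $2un$ cycles of length $2n-1$. By Corollary~\ref{cor:multiple}, the remaining cycles yield $2un(w-1)$ cycles of length $2n$. These can be grouped as required.

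{\sc Case 2:} $w\ge2$ and $s\ge3$. We shall construct a $t\times w$ array of integers between 3 and $2n$, with all row sums $k$, and {\em mark} some of its entries so that one of the following holds:
\begin{description}
\item[(A1)] the marked entries have sum $\binom n2$; or
\item[(A2)] the marked entries have sum $\binom n2-n$, and some unmarked entry equals $2n$.
\end{description}
Given such an array, we decompose $\lambda K_{n\times2}=K_{n\times2}\oplus((\lambda-1)K_n)[2]$ into four $c$-cycles for each entry $c$, which proves the theorem. Under (A1), the cycles for the marked entries are found in the first layer by Theorem~\ref{thm:BHMS}, and the others in the second layer by Lemma~\ref{lem:bouquets} and Theorem~\ref{thm:lift}. Under (A2) we do the same, except that one unmarked entry $2n$ is shared between the layers. We ask for two extra $2n$-cycles in the first layer, and for a Hamilton cycle in $(\lambda-1)K_n$, whose blow-up gives the other two.

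Suppose first that $s=2n-1$. Then $k$ is coprime to $n$, so $n/2$ divides $t$. Let every row be $(n-1,n+2,2n,\ldots,2n)$, and mark $n/2$ entries equal to $n-1$. Then (A1) holds.

Now suppose that $3\le s\le2n-3$. Write $n/2=(a-1)s+s'$ with $1\le s'\le s$. Since
$$ts=\frac n2\big(4tw-\lambda(n-1)\big)$$
is a positive multiple of $n/2$, we have $a\le t$. Also $1\le a\le\lceil n/6\rceil\le\lfloor n/4\rfloor$, because $s\ge 3$ and $n\ge4$ is even. Let the first row be $(2n-s',2n-s+s',2n,\ldots,2n)$, and let every other row be $(2n-s,2n,\ldots,2n)$. At least $t(w-1)-1$ entries equal $2n$. Since
$$t(w-1)\ge\frac{tw}2>\frac{\lambda(n-1)}8>\frac n4,$$
this number is at least $\lceil n/4\rceil-a$. Mark the first entry in each of the first $a$ rows, as well as $\lfloor n/4\rfloor-a$ entries equal to $2n$. The marked entries have sum $2n\lfloor n/4\rfloor-n/2$. Thus (A1) holds if $n\equiv0\pmod4$, and (A2) holds if $n\equiv2\pmod4$.
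\end{proof}

\section{Uniform cycle decompositions of complete equipartite multigraphs}\label{sec:main}

Corollary~\ref{cor:multiple} allows us to cancel common factors of $k$ and $m$, as long as the cycles do not become too short. The lengths at which this process can stop are covered by the following results of Smith. (For $n=2$, part (ii) is due to Sotteau \cite{Sot}.)

\begin{theo}\label{thm:Smith}{\rm \cite{SmiP,Smi2p}}
Let $p$ be an odd prime. Conditions {\rm (N1)--(N3)} are sufficient for $\lambda K_{n\times m}$ to admit a $k$-cycle decomposition if
\begin{enumerate}[(i)]
\item $k=p$; or
\item $k=2p$ and $\lambda=1$.
\end{enumerate}
\end{theo}

We now have everything needed for the main theorem.

\begin{theo}\label{thm:main}
Let $\lambda,m\ge1$, $n\ge2$, and $k\ge3$ be integers. Then $\lambda K_{n\times m}$ admits a $k$-cycle decomposition if and only if
\begin{description}
\item[(N1)] $k\le nm$, and $k$ is even if $n=2$;
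\item[(N2)] $\lambda m(n-1)$ is even; and
\item[(N3)] $k$ divides $\lambda m^2\binom n2$.
\end{description}
\end{theo}

\begin{proof}
Necessity is clear. We prove sufficiency by induction on $m$, for all $\lambda$, $n$, and $k$ at once. By Theorem~\ref{thm:Smith}(i), we may assume that $k$ is not prime. Let $h=k$ if $n\ge3$, and $h=k/2$ if $n=2$. Only the first of the following cases uses the induction hypothesis, and it does not arise for $m=1$.

{\sc Case 1:} some prime $p$ divides both $h$ and $m$. By Corollary~\ref{cor:multiple}, it is enough to decompose $\cG=\lambda pK_{n\times(m/p)}$ into cycles of length $k/p$. Compared with $\lambda K_{n\times m}$, the graph $\cG$ has the same degree, while its numbers of vertices and edges are divided by $p$. Also, $k/p$ is even if $n=2$. So if $k/p\ge3$, the induction hypothesis applies.

Otherwise $k=2p$. If $\lambda p$ is even, then $\cG$ decomposes into 2-cycles. If $\lambda$ and $p$ are both odd, then, since $p\mid m$, Conditions (N1)--(N3) remain true when $\lambda$ is replaced by 1. We then take $\lambda$ copies of the decomposition of $K_{n\times m}$ given by Theorem~\ref{thm:Smith}(ii).

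{\sc Case 2:} $\gcd(h,m)=1$ and $n\ge3$. By (N3), $k$ divides $\lambda\binom n2$. If $\lambda(n-1)$ is even, then Theorem~\ref{thm:var} applies with $a=1$ and all $c_i=k$.

Otherwise $\lambda$ is odd and $n$ is even. Then $m$ is even by (N2), so $k$ is odd, and hence $k\ge9$. By Theorem~\ref{thm:two}, $\lambda K_{n\times2}$ decomposes into bouquets with $k$ edges and $\lceil\frac k{2n}\rceil\le\frac m2$ cycles each. These are $\frac m2$-liftable by Theorem~\ref{thm:lift}, and we obtain a $k$-cycle decomposition of $(\lambda K_{n\times2})[\frac m2]=\lambda K_{n\times m}$.

{\sc Case 3:} $\gcd(h,m)=1$ and $n=2$. Here $2\le h\le m$ and $2h\mid\lambda m^2$, so $h\mid\lambda$. If $\lambda/h$ is even, then $\lambda K_2$ decomposes into copies of $2hK_2$. These are $h$-bouquets with $k$ edges, and Theorem~\ref{thm:lift} applies.

If $\lambda/h$ is odd, then $m$ is even, so $h$ is odd and $3\le h\le m-1$. The graph $\lambda K_{2\times2}$ decomposes into $h$-fold 4-cycles. Split each of these into two graphs whose edge multiplicities, in cyclic order, are
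$$(1,\,h,\,1,\,h-2)\qquad\mbox{and}\qquad(h-1,\,0,\,h-1,\,2).$$
Both graphs are connected, even, and bipartite, with $k$ edges and maximum degree $h+1\le m$. By Lemma~\ref{lem:bip} they are $\frac m2$-liftable, which completes the proof.
\end{proof}

\section{Final Remarks}

Theorem~\ref{thm:main} determines when the whole edge set of $\lambda K_{n\times m}$ can be partitioned into $k$-cycles. When the degree is odd, one may instead ask for $k$-cycles and a 1-factor, as in \cite{BS1,BS2}. We have not treated this variant. It seems to need a further idea, since the number of cycles need not be divisible by $m^2$ even when $\gcd(k,m)=1$, whereas lifting produces cycles $m^2$ at a time. For the same reason, Theorem~\ref{thm:var} gives only a partial answer to the problem for arbitrary lists of lengths \cite[Problem 1.3]{BS1}. Nor does our lifting theorem make any claim about resolvability.

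Finally, an $m$-liftable graph without isolated vertices must be connected and even, with maximum degree at most $2m$. By Theorem~\ref{thm:lift} and Lemma~\ref{lem:bip}, these conditions are sufficient for bouquets and for bipartite graphs. We do not know whether they are sufficient for all graphs.

\end{document}
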